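\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Main}{Theorem}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\chr}{char}
\newcommand{\mm}{\mathfrak m}

\begin{document}

\title{On the core of equimultiple ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

A \emph{reduction} of an ideal $I$ in a Noetherian ring is a subideal $J$ satisfying $I^{n+1}=JI^n$ for some $n\ge 0$. The least such $n$ is the \emph{reduction number} $r_J(I)$. Intersecting all reductions of $I$ gives the \emph{core} of $I$, written $\core(I)$.

The core goes back to Rees and Sally [RS]. Huneke and Swanson [HuS] computed it for integrally closed ideals of two-dimensional regular local rings, and Corso, Polini and Ulrich [CPU2, Conjecture 5.1] predicted that in great generality it can be recovered from a single reduction. For equimultiple ideals, that is, ideals whose analytic spread equals their height, the answer is the following theorem of Huneke and Trung [HT, Theorem 3.7].

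\begin{Main}
Let $I$ be an equimultiple ideal of positive height in a Cohen--Macaulay local ring of residue characteristic zero. If $J$ is a minimal reduction of $I$ and $r=r_J(I)$, then
$$\core(I)=J^{r+1}:I^r.$$
\end{Main}

Hyry and Smith [HyS] had obtained this formula when the Rees ring of $I$ is Cohen--Macaulay. Polini and Ulrich [PU, Theorem 4.5] proved it independently for a wider class of ideals in Gorenstein rings, also allowing residue characteristic larger than $r$. Fouli, Polini and Ulrich [FPU] later studied it in arbitrary characteristic.

The proofs in [HT], [PU] and [FPU] follow a common plan. The inclusion $J^{r+1}:I^r\subseteq\core(I)$ is deduced from the fact that its left side is independent of $J$. This is a separate theorem, which comes from the study of canonical modules of Rees algebras ([HyS, Section 5.1], [PU, Corollary 2.3]). The other inclusion is established in dimension one, carried to height one by results of [CPU1] on the localization of cores, and lifted to arbitrary height by induction along general elements.

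The purpose of this note is to give a short proof which needs none of these steps. Both inclusions come from one observation (Proposition \ref{key}): if $g_1,\ldots,g_h$ is a regular sequence in a high power $I^N$, where $h$ is the height of $I$, then an element which multiplies $I^{h(N-1)}$ into $(g_1,\ldots,g_h)$ multiplies $I^n$ into $J^{n+1}$. Taking the $g_i$ to be powers of the generators $x_i$ of $J$ gives one inclusion. Taking them to be products of elements $x_i-cy$, with $(J,y)$ in the role of $I$, gives the other by Lagrange interpolation. We use only the basic facts on reductions and regular sequences, and no earlier result on cores. The argument also covers infinite residue fields of characteristic larger than $r$, and the ring need not be Cohen--Macaulay as long as the grade of $I$ equals its analytic spread.

Several ingredients are borrowed. Lemma \ref{det} is classical; see [W] and [BH, Section 2.3]. Its use together with a count of degrees, and the passage from the ideals $(x_1^{e_1},\ldots,x_h^{e_h})$ to the powers of $J$, are in the spirit of the work of Lipman and Teissier on the Brian\c con--Skoda theorem [LT]. In dimension one, the reductions $(x-cy)$ are used in [PU, Section 3] and, with a Vandermonde determinant, in [HT, Theorem 3.2]. The latter is the closest ancestor of our interpolation step. The idea of treating one element $y\in I$ at a time, and of using the characteristic only to generate $I^r$ by $r$-th powers, is also taken from these two papers. What we add is the single criterion behind both inclusions and the interpolation in all $h$ generators at once.

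Section 1 contains the criterion, and Section 2 the proof of the theorem.

\section{Colon ideals of regular sequences}

Throughout, $(R,\mm)$ is a Noetherian local ring with residue field $k$, and $h\ge1$. We write $(f)$ for the ideal generated by a sequence $f_1,\ldots,f_h$. Recall that $h$ elements of $\mm$ form a regular sequence if and only if they generate an ideal of grade $h$, and that the grade of an ideal depends only on its radical [BH, Sections 1.2 and 1.6].

We begin with the classical lemma on transition determinants and include its proof for completeness.

\begin{Lemma}\label{det}
Let $f_1,\ldots,f_h$ and $g_1,\ldots,g_h$ be regular sequences with $g_i=\sum_j c_{ij}f_j$, and put $\Delta=\det(c_{ij})$. If $b\Delta\in(g)$, then $b\in(f)$.
\end{Lemma}

\begin{proof}
The exterior powers of $(c_{ij})$ give a map of Koszul complexes lifting the surjection $R/(g)\to R/(f)$. Hence the induced map
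$$R/(f)\cong\Ext^h_R(R/(f),R)\longrightarrow\Ext^h_R(R/(g),R)\cong R/(g)$$
is multiplication by $\Delta$. Its kernel is a quotient of $\Ext^{h-1}_R((f)/(g),R)$. This module is zero, because $(f)/(g)$ is annihilated by a regular sequence of length $h$.
\end{proof}

Keeping track of the power of an ideal in which $\Delta$ lies, we obtain the criterion announced above.

\begin{Proposition}\label{key}
Let $J\subseteq L$ be ideals with $L^{s+1}=JL^s$, where $J$ is generated by a regular sequence $x_1,\ldots,x_h$. Let $n\ge0$ and $N>n+s$. Then for every regular sequence $g_1,\ldots,g_h$ in $L^N$,
$$(g):L^{h(N-1)}\subseteq J^{n+1}:L^n.$$
\end{Proposition}

\begin{proof}
Assume $aL^{h(N-1)}\subseteq(g)$. For a vector $\beta=(\beta_1,\ldots,\beta_h)$ of non-negative integers put $|\beta|=\sum_j\beta_j$ and
$$J_\beta=(x_1^{\beta_1+1},\ldots,x_h^{\beta_h+1}).$$
This ideal is generated by a regular sequence, and it contains every monomial $x^\gamma$ with $|\gamma|\ge|\beta|$ and $\gamma\ne\beta$.

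Let $|\beta|=m\le n$. Since $N-s>m$, we have
$$L^N=J^{N-s}L^s\subseteq\sum_{j=1}^h x_j^{\beta_j+1}L^{N-\beta_j-1}.$$
So we can write $g_i=\sum_jc_{ij}x_j^{\beta_j+1}$ with $c_{ij}\in L^{N-\beta_j-1}$. Then $\Delta=\det(c_{ij})$ lies in $L^{h(N-1)-m}$, whence $aL^m\Delta\subseteq(g)$. By Lemma \ref{det},
\begin{equation}\label{box}
aL^m\subseteq J_\beta .
\end{equation}

We now show that $aL^m\subseteq J^{m+1}$ for $m=0,\ldots,n$, by induction on $m$. Let $b\in aL^m$. Then $b\in J^m$, trivially if $m=0$ and by the induction hypothesis otherwise. Write $b=\sum_{|\beta|=m}b_\beta x^\beta$. For each $\beta$, the ideal $J_\beta$ contains $b$ by \eqref{box}, and it contains all the other terms of the sum. Hence $b_\beta x^\beta\in J_\beta$. Lemma \ref{det}, applied to the diagonal matrix with entries $x_j^{\beta_j}$, gives $b_\beta\in J$. Thus $b\in J^{m+1}$.
\end{proof}

\section{Core of equimultiple ideals}

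From now on $k$ is infinite, and $I$ is a proper ideal whose grade and analytic spread are both equal to $h$. If $R$ is Cohen--Macaulay, this says exactly that $I$ is equimultiple of height $h$.

We shall use the following standard facts ([NR], [SH, Chapters 1 and 8]). Every reduction of $I$ contains a minimal reduction. Every minimal reduction is generated by $h$ elements, and these form a regular sequence because a reduction has the same radical as $I$. A reduction of a reduction of $I$ is a reduction of $I$. Finally, each element of $I$ satisfies an equation of integral dependence over each reduction of $I$.

Fix a minimal reduction $J=(x_1,\ldots,x_h)$ of $I$. The first inclusion is the case $n=0$ of Proposition \ref{key}.

\begin{Proposition}\label{lower}
If $I^{r+1}=JI^r$, then $J^{r+1}:I^r\subseteq\core(I)$.
\end{Proposition}

\begin{proof}
Let $aI^r\subseteq J^{r+1}$, and let $K$ be any minimal reduction of $I$. For $N>r+r_K(I)$ we have
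$$aI^{h(N-1)}=aI^rJ^{h(N-1)-r}\subseteq J^{h(N-1)+1}\subseteq(x_1^N,\ldots,x_h^N).$$
Proposition \ref{key}, applied to $K\subseteq I$ with $n=0$ and $g_i=x_i^N$, shows that $a\in K$.
\end{proof}

For the second inclusion we need a grid of reductions on which to interpolate.

\begin{Lemma}\label{grid}
Let $y\in I$ and $N\ge1$. There are $c_1,\ldots,c_N\in R$ with distinct images in $k$ such that
$$(x_1-c_{j_1}y,\ \ldots,\ x_h-c_{j_h}y)$$
is a reduction of $I$ for all $j_1,\ldots,j_h\in\{1,\ldots,N\}$.
\end{Lemma}

\begin{proof}
Put $L=(J,y)$, which is a reduction of $I$. As $y$ is integral over $J$, there is a form $P\in R[X_1,\ldots,X_h,Y]$ of some degree $d\ge1$ with $P(0,1)=1$ and $P(x,y)=0$. For $u\in R^h$ let $K=(x_1-u_1y,\ldots,x_h-u_hy)$. Then $L=(K,y)$ and
$$0=P(x,y)\equiv P(u,1)\,y^d \pmod{KL^{d-1}}.$$
If $P(u,1)$ is a unit, it follows that $L^d=KL^{d-1}$, so $K$ is a reduction of $I$.

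Take $b_1,\ldots,b_N\in R$ with distinct images in $k$. The polynomial
$$\prod_{j_1,\ldots,j_h}P(b_{j_1}T,\ldots,b_{j_h}T,1)\in R[T]$$
has constant term $1$. Since $k$ is infinite, its value at some unit $t$ is a unit. The elements $c_j=tb_j$ have the required property.
\end{proof}

The next inclusion holds in every characteristic. Under other hypotheses it can be found in [PU, Theorems 3.4 and 4.4].

\begin{Proposition}\label{upper}
For all $y\in I$ and $n\ge0$ we have $\core(I)\,y^n\subseteq J^{n+1}$.
\end{Proposition}

\begin{proof}
Let $a\in\core(I)$ and $L=(J,y)$. Since $y$ is integral over $J$, the ideal $J$ is a reduction of $L$. Choose $N>n+r_J(L)$, take $c_1,\ldots,c_N$ as in Lemma \ref{grid}, and set
$$g_i=\prod_{l=1}^N(x_i-c_ly)\in L^N,\qquad g_{i,j}=\prod_{l\ne j}(x_i-c_ly).$$
A prime containing $g_1,\ldots,g_h$ contains a factor of each of them, hence a reduction of $I$, hence $I$. Therefore $g_1,\ldots,g_h$ is a regular sequence. By Proposition \ref{key} it suffices to show that $aL^{h(N-1)}\subseteq(g)$.

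As a form in $x_i$ and $y$, the element $g_i$ is monic of degree $N$ in $x_i$. So modulo $(g)$, the ideal $L^{h(N-1)}$ is generated by those monomials of degree $h(N-1)$ in $x_1,\ldots,x_h,y$ in which every $x_i$ has exponent less than $N$. These are the products
$$\prod_{i=1}^h x_i^{e_i}y^{N-1-e_i}\qquad(0\le e_i\le N-1).$$
The differences $c_j-c_l$ are units for $j\neq l$, and Lagrange's formula gives
$$x_i^{e}y^{N-1-e}=\sum_{j=1}^N\frac{c_j^{\,e}}{\prod_{l\ne j}(c_j-c_l)}\,g_{i,j}\qquad(0\le e\le N-1).$$
Thus $L^{h(N-1)}$ is generated modulo $(g)$ by the products $g_{1,j_1}\cdots g_{h,j_h}$. Now $a$ lies in the reduction $(x_1-c_{j_1}y,\ldots,x_h-c_{j_h}y)$, and $(x_i-c_{j_i}y)\,g_{i,j_i}=g_i$. Hence $a\,g_{1,j_1}\cdots g_{h,j_h}\in(g)$, as required.
\end{proof}

Combining the two propositions we obtain the main result. It contains the theorem of the introduction, since a field of characteristic zero is infinite.

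\begin{Theorem}\label{main}
Let $R$ be a Noetherian local ring with infinite residue field $k$, and let $I$ be a proper ideal whose grade is positive and equal to its analytic spread. Let $J$ be a minimal reduction of $I$ and $r=r_J(I)$. If $\chr k=0$ or $\chr k>r$, then
$$\core(I)=J^{n+1}:I^n\quad\text{for all }n\ge r.$$
\end{Theorem}

\begin{proof}
The ideal $I^r$ is generated by the powers $y^r$ with $y\in I$. This is clear for $r=0$. For $r\ge1$ it holds because $r!$ is a unit and
$$r!\,y_1\cdots y_r=\sum_{S\subseteq\{1,\ldots,r\}}(-1)^{r-|S|}\Big(\sum_{i\in S}y_i\Big)^r.$$
So Proposition \ref{upper} gives $\core(I)I^r\subseteq J^{r+1}$. Multiplying by $J^{n-r}$ we get $\core(I)I^n\subseteq J^{n+1}$. The reverse inclusion is Proposition \ref{lower}, applied with $n$ in place of $r$.
\end{proof}

The independence of $J^{r+1}:I^r$ from $J$ is now a consequence of the theorem rather than a step in its proof. The same is true of the one-dimensional formula [HT, Theorem 3.2].

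\begin{Corollary}
In the situation of Theorem \ref{main}, assume that $J=(x)$ is principal. Let $C$ be the conductor into $R$ of the blowup ring $B=R[I/x]$. Then $\core(I)=xC=IC$.
\end{Corollary}

\begin{proof}
We have $B=I^r/x^r$, so $C=(x^r):I^r$. Since $x$ is a non-zerodivisor and $x^r\in I^r$, the ideal $(x^{r+1}):I^r$ is contained in $(x)$ and equals $xC$. Finally, $C$ is an ideal of $B$, so $IC\subseteq xBC=xC\subseteq IC$.
\end{proof}

\section*{References}

\noindent [BH] W. Bruns and J. Herzog, Cohen--Macaulay rings, Cambridge University Press, Cambridge, 1993.\par
\noindent [CPU1] A. Corso, C. Polini and B. Ulrich, The structure of the core of ideals, Math. Ann. 321 (2001), 89--105.\par
\noindent [CPU2] A. Corso, C. Polini and B. Ulrich, Core and residual intersections of ideals, Trans. Amer. Math. Soc. 354 (2002), 2579--2594.\par
\noindent [FPU] L. Fouli, C. Polini and B. Ulrich, The core of ideals in arbitrary characteristic, Michigan Math. J. 57 (2008), 305--319.\par
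\noindent [HuS] C. Huneke and I. Swanson, Cores of ideals in 2-dimensional regular local rings, Michigan Math. J. 42 (1995), 193--208.\par
\noindent [HT] C. Huneke and N. V. Trung, On the core of ideals, Compositio Math. 141 (2005), 1--18.\par
\noindent [HyS] E. Hyry and K. E. Smith, On a non-vanishing conjecture of Kawamata and the core of an ideal, Amer. J. Math. 125 (2003), 1349--1410.\par
\noindent [LT] J. Lipman and B. Teissier, Pseudo-rational local rings and a theorem of Brian\c con--Skoda about integral closures of ideals, Michigan Math. J. 28 (1981), 97--116.\par
\noindent [NR] D. G. Northcott and D. Rees, Reductions of ideals in local rings, Proc. Cambridge Philos. Soc. 50 (1954), 145--158.\par
\noindent [PU] C. Polini and B. Ulrich, A formula for the core of an ideal, Math. Ann. 331 (2005), 487--503.\par
\noindent [RS] D. Rees and J. Sally, General elements and joint reductions, Michigan Math. J. 35 (1988), 241--254.\par
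\noindent [SH] I. Swanson and C. Huneke, Integral closure of ideals, rings, and modules, Cambridge University Press, Cambridge, 2006.\par
\noindent [W] H. Wiebe, \"Uber homologische Invarianten lokaler Ringe, Math. Ann. 179 (1969), 257--274.\par

\end{document}
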